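\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\let\eps\varepsilon
\def\Ex{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\SS{\mathbf{S}}
\def\S{\mathcal{S}}
\def\U{\mathcal{U}}
\def\0{\mathbf{0}}
\def\<{\langle}
\def\>{\rangle}

\title[The smallest critical probability]{The smallest critical probability of a subcritical monotone cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
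Balister, Bollob\'as, Morris and Smith proved that every subcritical $\U$-bootstrap percolation model on $\Z^d$ has a positive critical probability. We prove a quantitative form of their theorem that is optimal in every dimension: the smallest critical probability of a subcritical model of range $R$ is $\Theta(R^{-\alpha_d})$, where $\alpha_2=5$ and $\alpha_d=d^3-2d^2+2d$ for $d\ge 3$. For symmetric models the optimal exponent is $d^2$.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation is a deterministic growth process started from a random set of infected sites; it goes back to Chalupa, Leath and Reich~\cite{CLR}. For its classical nearest-neighbour versions on $\Z^d$, the critical probability is always $0$ or $1$, by theorems of van Enter~\cite{vE} and Schonmann~\cite{Sch}. Non-trivial phase transitions do occur in the following general class of models, proposed by Bollob\'as, Smith and Uzzell~\cite{BSU}. Our purpose is to determine how close to zero such a transition can be.

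\begin{definition}
A $d$-dimensional \emph{update family} is a finite collection $\U$ of finite non-empty subsets of $\Z^d\setminus\{\0\}$, called \emph{rules}. Its \emph{range} is the largest Euclidean norm of an element of a rule. Given $A\subset\Z^d$, let $A_0=A$ and
\[
A_{t+1}=A_t\cup\big\{x\in\Z^d : x+X\subset A_t\text{ for some }X\in\U\big\}.
\]
The sites of $A_t$ are \emph{infected by time $t$}, and $[A]:=\bigcup_{t\ge0}A_t$ is the \emph{closure} of $A$.
\end{definition}

Under the measure $\P_p$, each site belongs to $A$ with probability $p$, independently of the others. The \emph{critical probability} of $\U$ is
\[
p_c(\Z^d,\U):=\inf\big\{p:\P_p\big([A]=\Z^d\big)\ge 1/2\big\}.
\]
Whether it vanishes is decided by half-spaces. A direction $u$ in the unit sphere $\SS^{d-1}$ is \emph{stable} if no rule is contained in $\H_u:=\{x\in\Z^d:\<x,u\><0\}$.

\begin{definition}
An update family is \emph{subcritical} if every open hemisphere of $\SS^{d-1}$ contains a non-empty open set of stable directions.
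\end{definition}

The following theorem was proved for $d=2$ by Balister, Bollob\'as, Przykucki and Smith~\cite{BBPS}, and in general by Balister, Bollob\'as, Morris and Smith~\cite{BBMS}.

\begin{theorem}\label{thm:BBMS}
If\/ $\U$ is a subcritical $d$-dimensional update family, then $p_c(\Z^d,\U)>0$.
\end{theorem}

More precisely, it is shown in~\cite{BBMS} that $\P_p(\0\in[A])=O(p^{2/3})$, with a constant whose dependence on $\U$ is not estimated. Hartarsky and Szab\'o~\cite{HS} found a second proof, based on the contours of Toom~\cite{Toom} in the form given to them by Swart, Szab\'o and Toninelli~\cite{SST}. Their proof gives an explicit lower bound on $p_c$. Since it counts contours edge by edge, this bound is in general exponentially small in the ratio of the range to the smallest drift of an edge, and that ratio can be a power of the range. Later work has improved the contour estimates for particular automata~\cite{SST2}, and has given exponential tails for the components of $[A]$ when $\U$ is fixed and $p$ is small~\cite{HT}. To our knowledge, no lower bound on $p_c$ that is polynomial in the range has been stated, and no matching examples have been given.

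Our main theorem determines the best possible lower bound, up to a factor depending only on the dimension. For $d\ge2$, set
\begin{equation}\label{def:alpha}
\alpha_d:=\max\bigg\{d^3-2d^2+2d,\ \frac{d^3+d}{2}\bigg\}=
\begin{cases}5&\text{if }d=2,\\ d^3-2d^2+2d&\text{if }d\ge3.\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
For each $d\ge2$ there exist $c,C>0$ such that, for every $R\ge1$,
\[
cR^{-\alpha_d}\le\min_{\U}\,p_c(\Z^d,\U)\le CR^{-\alpha_d},
\]
where the minimum is over all subcritical $d$-dimensional update families of range at most~$R$.
\end{theorem}

The lower bound does not need independence. Call a random set $A\subset\Z^d$ \emph{$p$-bounded} if $\P(Y\subset A)\le p^{|Y|}$ for every finite set $Y$.

\begin{theorem}\label{thm:density}
For each $d\ge2$ there exists $C>0$ such that the following holds. If\/ $\U$ is a subcritical $d$-dimensional update family of range at most $R$, where $R\ge1$, and $A$ is $p$-bounded, then
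\[
\P\big(\0\in[A]\big)\le p+CR^{2\alpha_d}p^2.
\]
\end{theorem}

Thus $O(p^{2/3})$ may be replaced by $p+O(p^2)$. For a fixed family such an estimate is implicit in the contour method; what is new is the dependence on $R$. Families that are not subcritical have $p_c=0$, by~\cite{BBMSupper}, so we also obtain the exact order of the gap at zero.

\begin{corollary}
If\/ $\U$ is a $d$-dimensional update family of range at most $R$, where $d\ge2$ and $R\ge1$, then either $p_c(\Z^d,\U)=0$ or $p_c(\Z^d,\U)\ge cR^{-\alpha_d}$, where $c=c(d)>0$. This is best possible up to the value of $c$.
\end{corollary}

In Section~\ref{sec:symm} we solve the same problem for symmetric families, for which the exponent is $d^2$. We make no attempt to optimise constants, and do not improve the known numerical bounds for individual models of small range.

Several ingredients of the proof are adapted from earlier work. We merge clusters as in Aizenman and Lebowitz~\cite{AL} and~\cite{BSU}, and, as in~\cite{BBPS,BBMS}, enclose them in intersections of perturbed half-spaces. The chains that obstruct such an enclosure resemble the dual paths of Lipschitz percolation~\cite{DDGHS}, and we count them by treating each size of obstacle separately, as is done for greedy lattice paths~\cite{GM,Martin}. The `soft' directions used for the upper bound are modelled on Hartarsky's critical densities~\cite{Hart}. The sharp exponent comes from measuring each face of the enclosure in its own norm, and from choosing these norms using the arithmetic of the rules.

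\section{An outline of the proof}\label{sec:outline}

Throughout, $d\ge2$ and $R\ge1$, and $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. We write $\|\cdot\|$ for the Euclidean norm, and say that $Z\subset\R^d$ is \emph{$\U$-closed} if $[Z\cap\Z^d]=Z\cap\Z^d$.

Let us first explain informally the two terms in~\eqref{def:alpha}. Consider a large infected droplet, one of whose faces has a stable normal. An infected site within distance about $R$ of this face may attach to it, and then fill in a flat cone with its apex at that site. The face advances if these cones overlap substantially. Their slope can be as small as $R^{-d(d-1)}$, in which case each of them contains about $R^{d+d(d-1)^2}$ sites. This accounts for the first term. The second comes from pairs of infected sites at distance about $R$, which have density about $p^2R^d$. Such a pair may grow a long needle on its own. When the face touches the tip of the needle, it fills in a cone whose apex is at the far end, and which contains at most about $R^{d^3}$ sites.

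To show that there is no cheaper way to grow, we shall use the following data. Set $\kappa:=4d$.

\begin{definition}\label{def:frame}
Let $\U$ have range at most $R$. A \emph{frame} for $\U$ consists of an index set $I$, with $|I|\le2d$, and, for each $s\in I$, a linear form $L_s$ and a norm $\|\cdot\|_s$ on $\R^d$ and a number $h_s\ge1$, such that the following hold for every $s\in I$.
\begin{enumerate}[label=(\alph*)]
\item Every rule meets the convex cone $K_s:=\{x\in\R^d:\|x\|_s\le\kappa L_s(x)\}$.
\item $|L_s(x)|\le\|x\|_s$ for all $x$, and $\|x\|_s\le\kappa$ whenever $\|x\|\le2R$.
\item $\|x\|_s\le\kappa h_s$ whenever $L_{s'}(x)\le h_{s'}$ for all $s'\in I$.
\end{enumerate}
Let $V_s$ be the least number such that $|\{x\in\Z^d:\|x\|_s\le r\}|\le V_sr^d$ for all $r\ge1$, and set
\[
V:=\max_{s\in I}V_s\qquad\text{and}\qquad W:=\max_{s\in I}V_sh_s^d.
\]
\end{definition}

Here $V$ and $W$ play the roles of the volumes of the two kinds of cone described above. Our three main steps are as follows.

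\begin{theorem}\label{thm:criterion}
There exist $c,C>0$ such that, if\/ $\U$ has a frame, $A$ is $p$-bounded and $pV\le c$, then
\[
\P\big(\0\in[A]\big)\le p+Cp^2R^dW.
\]
\end{theorem}

\begin{prop}\label{prop:frame}
Every subcritical family of range at most $R$ has a frame with
\[
V\le CR^{d+d(d-1)^2}\qquad\text{and}\qquad W\le CR^{d^3}.
\]
\end{prop}

\begin{prop}\label{prop:examples}
If $R$ is sufficiently large, then there is a subcritical family $\U$ of range at most $R$ with $p_c(\Z^d,\U)\le CR^{-\alpha_d}$.
\end{prop}

Theorem~\ref{thm:criterion} is proved in Sections~\ref{sec:clusters} and~\ref{sec:chains}, Proposition~\ref{prop:frame} in Section~\ref{sec:frames}, and Proposition~\ref{prop:examples} in Sections~\ref{sec:soft} and~\ref{sec:examples}. The main theorems follow at once.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:density}]
If $pR^{\alpha_d}$ is at most a small constant, then we may apply Theorem~\ref{thm:criterion} to the frame of Proposition~\ref{prop:frame}. This gives the bound in Theorem~\ref{thm:density}, since $d^3+d\le2\alpha_d$. For larger $p$ that bound is trivial if $C$ is large enough. Taking $p=cR^{-\alpha_d}$ with $c$ small, we obtain $\P_p(\0\in[A])<1/2$, and hence the lower bound in Theorem~\ref{thm:main}. The upper bound is Proposition~\ref{prop:examples} when $R$ is large. For bounded $R$ we may use any subcritical family of range $1$, such as $\{\{e_1,-e_1\}\}$.
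\end{proof}

\section{Clusters, and the main proposition}\label{sec:clusters}

In this section we state a deterministic proposition about the structure of large infected clusters, and deduce Theorem~\ref{thm:criterion} from it. Fix $\U$ and a frame for it, both here and in Section~\ref{sec:chains}.

For every $Z\subset\R^d$ and $s\in I$, the set $Z-K_s$ is $\U$-closed. Indeed, if $x+X\subset Z-K_s$ and $a\in X\cap K_s$, then $x=(x+a)-a\in Z-K_s$. Since $L_s\ge0$ on $K_s$, it follows that the polytopes
\[
P(z,r):=\big\{x\in\R^d:L_s(x-z)\le rh_s\text{ for all }s\in I\big\}
\]
are $\U$-closed. Define a norm by $\|x\|_*:=\max_s\|x\|_s/h_s$. By~(b) and~(c), for every $r\ge0$,
\[
\{x:\|x-z\|_*\le r\}\subset P(z,r)\subset\{x:\|x-z\|_*\le\kappa r\}.
\]
For a finite non-empty set $Y\subset\Z^d$, let $\rho(Y)$ be the diameter of $[Y]$ in the norm $\|\cdot\|_*$. Then
\begin{equation}\label{eq:rho}
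Y\subset P(z,r)\qquad\Rightarrow\qquad\rho(Y)\le2\kappa r.
\end{equation}
In particular $[Y]$ is finite, and singletons are $\U$-closed.

\begin{definition}
\emph{Clusters} are defined recursively. Every singleton of $\Z^d$ is a cluster, and if $Y$ and $Y'$ are disjoint clusters whose closures are within Euclidean distance $2R$, then $Y\cup Y'$ is a cluster. Set $M:=8\kappa^2$. A singleton has \emph{level} $0$, and the level of any other cluster $Y$ is the least integer $k\ge1$ such that $\rho(Y)<M^k$.
\end{definition}

Every rule has diameter at most $2R$, so a union of $\U$-closed sets at pairwise distances greater than $2R$ is $\U$-closed. We shall use this fact together with the next lemma.

\begin{lemma}\label{lem:clusters}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every finite set $Y\subset\Z^d$ has a partition into clusters whose closures are at pairwise distances greater than $2R$. The union of these closures is $[Y]$.
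\item The closure of a cluster is connected in the graph that joins sites at distance at most $2R$.
\item A cluster of level $k$ contains a cluster of level $j$ for each $0\le j\le k$. If $k\ge1$, then it contains two distinct sites at distance at most $2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), start from singletons and merge for as long as possible. Part~(ii) follows by induction, since each newly infected site is within distance $R$ of one that was infected earlier. For~(iii), suppose that clusters $Y$ and $Y'$ of level at most $j$ are merged. The set $[Y]\cup[Y']$ has diameter at most $2M^j+\kappa$ in the norm $\|\cdot\|_*$, so~\eqref{eq:rho} gives $\rho(Y\cup Y')\le2\kappa(2M^j+\kappa)<M^{j+1}$. Thus $Y\cup Y'$ has level at most $j+1$, and the first assertion follows by induction on the size of the cluster. For the second, consider the first merge, which involves two singletons.
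\end{proof}

For $s\in I$, set
\[
r_{s,0}:=1\qquad\text{and}\qquad r_{s,j}:=h_sM^j\quad\text{for }j\ge1.
\]
Up to a constant factor, $r_{s,j}$ is the distance by which a cluster of level $j$ can push out the face with index $s$. It is important that the factor $h_s$ is absent when $j=0$. Our main proposition says that a large cluster contains a smaller one, followed by an unusually short path through clusters of a single level.

\begin{prop}\label{prop:chain}
Let $Y$ be a cluster of level $k\ge3$. Then there exist $s\in I$, integers $0\le j\le k-2$ and $m\ge1$, and disjoint clusters $Y_0,Y_1,\dots,Y_m\subset Y$, such that $Y_0$ has level $k-2$, each of $Y_1,\dots,Y_m$ has level $j$, and
\begin{equation}\label{eq:short}
\sum_{i=1}^m\|z_i-z_{i-1}\|_s\le M^2\,2^j\,r_{s,j}\,m
\end{equation}
for every choice of $z_0\in Y_0,\dots,z_m\in Y_m$.
\end{prop}

To apply it, we need to count such paths.

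\begin{lemma}\label{lem:count}
Let $s\in I$ and $r\ge1$. The number of sequences of distinct sites $\0=z_0,z_1,\dots,z_m$ with $\sum_i\|z_i-z_{i-1}\|_s\le rm$ is at most $(2^{d+2}V_sr^d)^m$.
\end{lemma}

\begin{proof}
The positive integers $\ell_i=\lceil\|z_i-z_{i-1}\|_s/r\rceil$ have sum at most $2m$, so there are at most $\binom{2m}{m}\le4^m$ choices for them. Given these, there are at most $\prod_iV_s(\ell_ir)^d\le(V_s(2r)^d)^m$ sequences, by the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume that $p^2R^dW\le c$, since otherwise the bound is trivial for $C\ge1/c$.

We define \emph{$k$-witnesses}, which are pairs $(Z,z)$ with $z\in Z\subset\Z^d$ and $Z$ finite, by induction on $k$. A $0$-witness has $|Z|=1$. A $1$-witness or $2$-witness consists of two distinct sites at distance at most $2R$. For $k\ge3$, a $k$-witness is a pair $(Z_0\cup\dots\cup Z_m,z_0)$ in which the sets $Z_i$ are disjoint, $(Z_0,z_0)$ is a $(k-2)$-witness, $(Z_1,z_1),\dots,(Z_m,z_m)$ are $j$-witnesses, and~\eqref{eq:short} holds, for some $s\in I$, $0\le j\le k-2$ and $m\ge1$. This definition is invariant under translations. By Lemma~\ref{lem:clusters}(iii), Proposition~\ref{prop:chain} and induction, every cluster of level $k$ contains a $k$-witness.

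Let $\omega_k$ be the sum of $p^{|Z|}$ over all $k$-witnesses $(Z,\0)$. Then $\omega_0=p$ and $\omega_1=\omega_2\le(5R)^dp^2$. We claim that
\begin{equation}\label{eq:omega}
\omega_k\le(4M)^{-d(k-2)}\,\omega_1
\end{equation}
for all $k\ge1$. This is clear for $k\le2$, so let $k\ge3$ and argue by induction. By Lemma~\ref{lem:count},
\[
\omega_k\le\omega_{k-2}\sum_{s\in I}\sum_{j=0}^{k-2}\sum_{m\ge1}\sigma_{s,j}^m,\qquad\text{where}\quad\sigma_{s,j}:=2^{d+2}V_s\big(M^22^jr_{s,j}\big)^d\omega_j.
\]
Now $\sigma_{s,0}\le CpV$, while for $1\le j\le k-2$ the induction hypothesis gives
\[
\sigma_{s,j}\le CW(2M)^{jd}\omega_j\le C\,2^{-jd}\,W\omega_1.
\]
Hence $\sum_{s,j}\sigma_{s,j}\le C(pV+p^2R^dW)\le(4M)^{-2d}/2$ if $c$ is small enough. The triple sum is then at most $(4M)^{-2d}$, and~\eqref{eq:omega} follows.

Finally, suppose that $\0\in[A]\setminus A$. Then $\0\in[Y]$ for some finite $Y\subset A$, and by Lemma~\ref{lem:clusters}(i) we may take $Y$ to be a cluster, of level $k\ge1$ say. So $A$ contains a $k$-witness $(Z,z)$ with $\|z\|_*<M^k$. There are at most $WM^{kd}$ such sites $z$, and therefore, since $A$ is $p$-bounded,
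\[
\P\big(\0\in[A]\big)\le p+\sum_{k\ge1}WM^{kd}\omega_k\le p+Cp^2R^dW.\qedhere
\]
\end{proof}

\section{Chains of clusters}\label{sec:chains}

We now prove Proposition~\ref{prop:chain}. The idea is to surround a small part of $Y$ by a barrier, each face of which is pushed outwards whenever it comes near another part of $Y$. The barrier must end up enclosing all of $Y$, so one face is pushed a long way.

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $Z_0\subset Y$ be a cluster of level $k-2$; this will be the set $Y_0$. Note that
\begin{equation}\label{eq:Z0}
\rho(Z_0)<M^{k-2}\le\rho(Y)/M.
\end{equation}
Partition $Y\setminus Z_0$ into clusters $Z_1,Z_2,\dots$ as in Lemma~\ref{lem:clusters}(i). If one of them has level at least $k-2$, then it contains a cluster $Y_1$ of level $k-2$. In this case we may take $m=1$, $j=k-2$ and any $s$, since $\|z_1-z_0\|_s\le h_s\rho(Y)\le M^2r_{s,k-2}$. So assume that $Z_1,Z_2,\dots$ all have level less than $k-2$.

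For each $s\in I$, let $J_s$ be the smallest set of indices that contains $0$, and that contains $i$ whenever $[Z_i]$ is within distance $2R$ of $Z_{i'}-K_s$ for some $i'\in J_s$. Define the $\U$-closed set
\[
D:=\bigcap_{s\in I}\,\bigcup_{i\in J_s}(Z_i-K_s).
\]

\begin{claim}\label{clm:enclose}
$Y\subset D$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:enclose}]
We have $Z_0\subset D$. If $[Z_i]$ is within distance $2R$ of $D$, then $i\in J_s$ for every $s$, and so $[Z_i]\subset D$. Thus $D$ and those $[Z_i]$ not contained in $D$ are at pairwise distances greater than $2R$. Their union is $\U$-closed and contains $Y$, so it contains $[Y]$. Since $[Y]$ meets $D$, Lemma~\ref{lem:clusters}(ii) gives $[Y]\subset D$.
\end{proof}

Fix $y_0\in Z_0$, and let $r$ be the maximum of $L_s(y-y_0)/h_s$ over all $s\in I$, $i\in J_s$ and $y\in Z_i$. Then $D\subset P(y_0,r)$, so $\rho(Y)\le2\kappa r$ by the claim and~\eqref{eq:rho}. Fix $s$, $i$ and $y$ attaining the maximum, so that
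\begin{equation}\label{eq:gain}
L_s(y-y_0)\ge h_s\rho(Y)/(2\kappa).
\end{equation}
By~\eqref{eq:Z0} we have $y\notin Z_0$. By the minimality of $J_s$, we may therefore relabel the clusters so that $y\in Z_n$ for some $n\ge1$, and so that for each $1\le i\le n$ there is $v_i\in K_s$ such that $[Z_i]$ is within distance $2R$ of $Z_{i-1}-v_i$. By~(b), it follows that
\begin{equation}\label{eq:step}
\|z_i-z_{i-1}+v_i\|_s\le g_i:=\kappa+h_s\big(\rho(Z_{i-1})+\rho(Z_i)\big)
\end{equation}
for all $z_{i-1}\in Z_{i-1}$ and $z_i\in Z_i$.

Set $G:=g_1+\dots+g_n$. Summing~\eqref{eq:step} with $z_0=y_0$ and $z_n=y$, and using $|L_s|\le\|\cdot\|_s$, we obtain
\[
L_s(y-y_0)+\sum_{i=1}^nL_s(v_i)\le G.
\]
All terms on the left are non-negative, which has two consequences. First, $\sum_i\|v_i\|_s\le\kappa G$ by the definition of $K_s$, and so
\begin{equation}\label{eq:length}
\sum_{i=1}^n\|z_i-z_{i-1}\|_s\le(\kappa+1)G
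\end{equation}
for every choice of $z_i\in Z_i$. Second, $h_s\rho(Z_0)\le G/4$, by~\eqref{eq:Z0} and~\eqref{eq:gain}. Writing $m_j$ for the number of clusters of level $j$ among $Z_1,\dots,Z_n$, we deduce that
\[
\frac{3G}{4}\le\sum_{i=1}^n\big(\kappa+2h_s\rho(Z_i)\big)\le(\kappa+2)\sum_jm_jr_{s,j}\le\frac{3\kappa}{2}\sum_jm_jr_{s,j}.
\]
Since $\sum_{j\ge0}2^{-j-1}=1$, there is a level $j$ with $G\le2^{j+2}\kappa\,m_jr_{s,j}$, and $m_j\ge1$ because $G>0$. Let $Y_1,\dots,Y_m$ be the clusters of level $j$ among $Z_1,\dots,Z_n$, in their original order. Then~\eqref{eq:short} follows from~\eqref{eq:length} and the triangle inequality, since $4\kappa(\kappa+1)\le M$.
\end{proof}

\section{Construction of frames}\label{sec:frames}

In this section we prove Proposition~\ref{prop:frame}. Fix a subcritical family $\U$ of range at most $R$.

The hyperplanes orthogonal to the vectors $a\in\Z^d$ with $0<\|a\|\le R$ cut $\R^d$ into open convex cones, which we call \emph{chambers}. Given a chamber $\Gamma$, let $N_\Gamma$ be the set of those vectors $a$ for which $\<a,\cdot\>$ is positive on $\Gamma$. We say that $\Gamma$ is \emph{stable} if it contains a stable direction; in this case every rule meets $N_\Gamma$.

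The closure of $\Gamma$ is the cone $\{u:\<a,u\>\ge0\text{ for all }a\in N_\Gamma\}$. It contains no line, since the coordinate hyperplanes are among those used, so it is generated by its extreme rays. Each such ray is orthogonal to $d-1$ linearly independent elements of $N_\Gamma$. By Hadamard's inequality, it is therefore spanned by a primitive vector $n\in\Z^d$ with
\[
1\le\|n\|\le R^{d-1}.
\]
We call these vectors the \emph{corners} of $\Gamma$. The forms in our frame will be obtained by moving corners slightly into their chambers, using the next lemma.

\begin{lemma}\label{lem:corner}
Let $n$ be a corner of $\Gamma$, and let $0<\tau\le R^{-(d-1)}/(2d)$. There exist a linear form $\phi$ and a norm $\nu$ on $\R^d$, with $|\phi|\le\nu$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\phi(x)-\<x,n\>|$ and $\nu(x)-|\<x,n\>|$ are at most $d\tau R^{d-2}\|x\|$ for all $x\in\R^d$;
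\item $\nu(a)\le3\phi(a)$ for all $a\in N_\Gamma$;
\item for each $r\ge1$, at most $3^dR\|n\|(R/\tau)^{d-1}r^d$ sites $x$ satisfy $\nu(x)\le rR\|n\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $N^0:=N_\Gamma\cap n^\perp$ spans $n^\perp$. So the cone $\{m\in n^\perp:\<a,m\>\ge0\text{ for all }a\in N^0\}$ contains no line. It has dimension $d-1$, since it contains the orthogonal projection of $\Gamma$. Choose $d-1$ linearly independent extreme rays of this cone. The $i$th ray is orthogonal to some linearly independent $a_1,\dots,a_{d-2}\in N^0$, and so is generated by the vector $m_i$ defined, for the appropriate choice of sign, by
\[
\<x,m_i\>=\pm\det\big(a_1,\dots,a_{d-2},x,n/\|n\|\big).
\]
We have $\|m_i\|\le R^{d-2}$. Moreover,
\begin{equation}\label{eq:divisible}
\<x,m_i\>\in\|n\|\,\Z\qquad\text{for all }x\in\Z^d\cap n^\perp,
\end{equation}
because the cross product of $a_1,\dots,a_{d-2},x$ is an integer vector parallel to $n$, and hence an integer multiple of $n$. Define
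\[
\phi(x):=\<x,n\>+\tau\sum_{i=1}^{d-1}\<x,m_i\>\qquad\text{and}\qquad\nu(x):=|\<x,n\>|+\tau\sum_{i=1}^{d-1}|\<x,m_i\>|.
\]

Part~(i) is immediate. If $a\in N^0$ then $\nu(a)=\phi(a)$. If $a\in N_\Gamma\setminus N^0$ then $\<a,n\>\ge1$, and the errors in~(i) are at most $1/2$. This proves~(ii).

For~(iii), there are at most $3rR\|n\|$ choices for the integer $\<x,n\>$. Once it is fixed, each $\<x,m_i\>$ lies in a fixed coset of $\|n\|\Z$, by~\eqref{eq:divisible}, and has absolute value at most $rR\|n\|/\tau$. So there are at most $3rR/\tau$ choices for each $\<x,m_i\>$, and these $d$ numbers determine $x$.
\end{proof}

We shall also use two classical facts about convexity; see~\cite{Schneider}. The first is Steinitz's theorem: if $\0$ is in the interior of the convex hull of a subset of $\R^d$, then it is in the interior of the convex hull of at most $2d$ of its points. The second is that a convex body $P\subset\R^d$ with centroid $\0$ satisfies $-P\subset dP$.

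\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Since $\U$ is subcritical, every open hemisphere meets a stable chamber. So for each $x\ne\0$ there is a corner $n$ of a stable chamber with $\<x,n\>>0$. By Steinitz's theorem, we can choose corners $(n_s)_{s\in I}$ of stable chambers $\Gamma_s$, with $|I|\le2d$, such that the polytope
\[
P_0:=\big\{x:\<x,n_s\>\le1\text{ for all }s\in I\big\}
\]
is bounded. Set $T:=R^{(d-1)^2}$. Each vertex of $P_0$ solves a non-singular system of $d$ equations $\<x,n_s\>=1$ with integer coefficients, so it has norm at most $dT$, by Cramer's rule and Hadamard's inequality.

Let $z$ be the centroid of $P_0$, and write
\[
P_1:=P_0-z=\big\{x:\<x,n_s\>\le\eta_s\text{ for all }s\in I\big\},\qquad\text{where}\quad\eta_s:=1-\<z,n_s\>.
\]
Since $-P_1\subset dP_1$, every $x\in P_1$ satisfies
\begin{equation}\label{eq:P1}
\|x\|\le2dT\qquad\text{and}\qquad|\<x,n_s\>|\le d\eta_s.
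\end{equation}
Taking $x=-z$ gives $1-\eta_s\le d\eta_s$, and thus
\begin{equation}\label{eq:eta}
\frac1{d+1}\le\eta_s\le2dT\|n_s\|.
\end{equation}

Let $\phi_s$ and $\nu_s$ be given by Lemma~\ref{lem:corner}, applied to $n_s$ and $\Gamma_s$ with
\[
\tau_s:=\frac1{6d^2}\min\bigg\{\frac{\eta_s}{TR^{d-2}},\ \frac1{R^{d-1}}\bigg\}.
\]
By~\eqref{eq:P1}, the errors in part~(i) of the lemma are at most $\eta_s/3$ on $P_1$. Hence each point $x$ on the boundary of $2P_1$ satisfies $\phi_s(x)\ge4\eta_s/3$ for some $s$. It follows that the convex set $P_2:=\{x:\phi_s(x)\le\eta_s\text{ for all }s\}$, which contains $\0$, is contained in $2P_1$. Therefore
\begin{equation}\label{eq:P2}
\nu_s(x)\le2(d+1/3)\eta_s\le\kappa\eta_s\qquad\text{for all }x\in P_2.
\end{equation}

We now define
\[
L_s:=\frac{\phi_s}{R\|n_s\|},\qquad\|\cdot\|_s:=\frac{\nu_s}{R\|n_s\|}\qquad\text{and}\qquad h_s:=\frac{(d+1)R^{d-1}\eta_s}{\|n_s\|},
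\]
and note that $h_s\ge1$, by~\eqref{eq:eta}. Condition~(a) of Definition~\ref{def:frame} follows from Lemma~\ref{lem:corner}(ii), since $\Gamma_s$ is stable. Condition~(b) holds because $|\phi_s|\le\nu_s$, and $\nu_s(x)\le2R\|n_s\|+1$ when $\|x\|\le2R$. Condition~(c) follows from~\eqref{eq:P2}, since the polytope appearing there is $(d+1)R^dP_2$. So we have a frame.

It remains to bound $V$ and $W$. Set $\Lambda:=TR^{d-1}=R^{d(d-1)}$, and observe that $R/\tau_s\le C\max\{\Lambda/\eta_s,R^d\}$. By~\eqref{eq:eta}, and since $h_s/\eta_s\le CR^{d-1}$, we have
\[
h_s\le C\Lambda,\qquad R/\tau_s\le C\Lambda\qquad\text{and}\qquad h_sR/\tau_s\le C\Lambda R^d.
\]
By Lemma~\ref{lem:corner}(iii), it follows that $V_s\le CR^d(R/\tau_s)^{d-1}\le CR^{d+d(d-1)^2}$, and that
\[
V_sh_s^d\le CR^dh_s\big(h_sR/\tau_s\big)^{d-1}\le C\big(\Lambda R^d\big)^d=CR^{d^3}.\qedhere
\]
\end{proof}

\section{Soft directions}\label{sec:soft}

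We turn to upper bounds on $p_c$. In this section $\U$ is an arbitrary update family of range at most $R$, and $A$ has law $\P_p$ for some fixed $p>0$. We show that in order to infect everything, it suffices to be able to advance half-spaces in a closed hemisphere of directions. For $v\in\SS^{d-1}$ and $\eps,\ell>0$, set
\[
D(v,\eps,\ell):=\big\{z\in\Z^d:\|z\|\le\ell\text{ and }\<z,v\>\le-\eps\ell\big\}.
\]

\begin{definition}\label{def:soft}
A direction $v$ is \emph{soft} if there exist $\eps,\ell_0>0$ such that
\begin{equation}\label{eq:soft}
\P_p\big(\0\notin[A\cup D(v,\eps,\ell)]\big)\le e^{-\eps\ell}\qquad\text{for all }\ell\ge\ell_0.
\end{equation}
\end{definition}

Every unstable direction is soft. Indeed, if a rule $X$ is contained in $\H_v$, then $\0$ is in the closure of the $\lfloor\ell/R\rfloor$-fold sumset of $X$, and this sumset is contained in $D(v,\eps,\ell)$ when $\eps$ is small and $\ell$ is large.

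\begin{lemma}\label{lem:growth}
Let $w\in\SS^{d-1}$. If every stable direction $v$ with $\<v,w\>\ge0$ is soft, then $p_c(\Z^d,\U)\le p$.
\end{lemma}

\begin{proof}
If $\|v'-v\|\le\eps/2$, then $D(v,\eps,\ell)\subset D(v',\eps/2,\ell)$. So, by compactness, there exist $\eps,\ell_0>0$ and $0<\eta<1$ such that~\eqref{eq:soft} holds for all $v$ with $\<v,w\>\ge-\eta$.

Let $\Omega_t$ be the closed ball with centre $tw$ and radius $\eta t$. Fix a large $t_0$, and set $\Omega:=\Z^d\cap\bigcup_{t\ge t_0}\Omega_t$. For $x\in\Omega$, let $t(x)$ be the least $t\ge t_0$ with $x\in\Omega_t$. Suppose that $t=t(x)>t_0$. Then $x=tw+\eta tv$ for some $v\in\SS^{d-1}$. The derivative of $t'\mapsto\|x-t'w\|-\eta t'$ at $t$ is $-\<v,w\>-\eta$, and is not positive, so $\<v,w\>\ge-\eta$. Set $\ell=\eps\eta t$. Every $z\in D(v,\eps,\ell)$ satisfies
\[
\|x+z-tw\|^2\le(\eta t)^2-2\eps\eta t\ell+\ell^2<(\eta t)^2,
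\]
and so $x+z\in\Omega$ and $t(x+z)<t(x)$.

Let $E_x$ be the increasing event that $x\in[A\cup(x+D(v,\eps,\ell))]$. It fails with probability at most $e^{-\eps^2\eta t(x)}$, and only $O(t^d)$ sites have $t(x)\le t$. So, if $t_0$ is large, then all of the events $E_x$ hold with probability at least $1/2$. By Harris's inequality, with positive probability they all hold and also $\Omega_{t_0}\cap\Z^d\subset A$. In this case $\Omega\subset[A]$, by induction on $t(x)$.

Finally, choose $y\in\Z^d$ in the interior of some $\Omega_t$. Translation by $y$ is ergodic, so almost surely $\Omega-ky\subset[A]$ for infinitely many positive integers $k$. Each site lies in $\Omega-ky$ for all large $k$, and hence $[A]=\Z^d$ almost surely.
\end{proof}

\section{Construction of extremal families}\label{sec:examples}

All of our examples have the following form. Given non-zero vectors $u_1,\dots,u_\sigma\in\R^d$, let
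\[
N_s:=\big\{a\in\Z^d:\|a\|\le R\text{ and }\<a,u_s\>>0\big\},
\]
and let $\U(u_1,\dots,u_\sigma)$ consist of all subsets of $N_1\cup\dots\cup N_\sigma$ that meet every $N_s$. A direction is unstable exactly when its half-space meets every $N_s$. So the set of stable directions is the union of the sets
\[
N_s^*:=\big\{v\in\SS^{d-1}:\<a,v\>\ge0\text{ for all }a\in N_s\big\}.
\]
Each $N_s^*$ contains a neighbourhood of $\hat u_s:=u_s/\|u_s\|$. Thus the family is subcritical if $\0$ is in the interior of the convex hull of $u_1,\dots,u_\sigma$, and also if $u_2=-u_1$.

In each example there will be a constant $\gamma=\gamma(d)\in(0,2/5]$ such that the unit vectors $\hat u_s$ are at pairwise distances at least $5\gamma$. We assume from now on that $R$ is sufficiently large in terms of $d$, and call $b\in\Z^d$ \emph{short} if $\|b\|\le\gamma R$. Let $\Sigma_s$ be the set of finite sums of elements of $N_s$, including $\0$.

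\subsection{Advancing a face}

The next lemma covers both of the mechanisms described in Section~\ref{sec:outline}.

\begin{lemma}\label{lem:advance}
Let $v\in N_s^*$, let $F\subset\Sigma_s$ be finite, and let $\beta\in\Z^d$. Suppose that $F\not\subset\R\beta$ and that $\<\beta,v\><-10H$, where $H:=\max_{x\in F}\<x,v\>$. Suppose also that, with probability at least $1/2$, there is a sequence $y_0,\dots,y_J$, with $y_0\in F$ and $y_J=y_0+\beta$, such that $y_i\in[A\cap F]$ and $y_{i+1}-y_i$ is short for each $i<J$. Then $v$ is soft.
\end{lemma}

\begin{proof}
Write $x\preceq y$ if $y-x\in\Sigma_s$. Call a sequence $\0=x_0,x_1,\dots,x_k$ a \emph{walk} if each of its steps is either \emph{free}, meaning that $x_i\preceq x_{i+1}$, or \emph{paid}, meaning that $x_{i+1}-x_i$ is short and $x_i\in[A]$. Let $L$ be a multiple of $\<\cdot,u_s\>$ with $L\ge1$ on $N_s$, and set $Q:=1+\max_{\|a\|\le R}|L(a)|$.

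\begin{claim}\label{clm:walk}
Given a walk, infect at time $0$ the starting points of its paid steps and all sites $z\preceq x_k$. Then, for each $i$, every site $z\preceq x_i$ is infected by time
\[
t_i(z):=L(x_k-z)+Q(k-i).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:walk}]
No step decreases $L$ by more than $Q$, so $t_i(z)\ge0$. We use downward induction on $i$. The case $i=k$ is trivial, as is the case in which the step from $x_i$ is free. So suppose that it is paid, and set $b=x_{i+1}-x_i$. For each $s'\ne s$, let $b_{s'}$ be a site nearest to
\[
\frac R2\cdot\frac{\hat u_{s'}-\hat u_s}{\|\hat u_{s'}-\hat u_s\|}.
\]
Then $\<b_{s'},\hat u_{s'}\>$ and $-\<b_{s'},\hat u_s\>$ are both at least $5\gamma R/4-\sqrt d>\gamma R$. Since $\|b\|\le\gamma R\le2R/5$, it follows that $b_{s'}\in N_{s'}$ and $b-b_{s'}\in N_s$.

We now use a second induction, on $L(x_i-z)$. The site $x_i$ is infected at time $0$. If $z\preceq x_i$ and $z\ne x_i$, then $z+a\preceq x_i$ for some $a\in N_s$, and $z+a$ is infected by time $t_i(z+a)\le t_i(z)-1$. For each $s'\ne s$ we have $z+b_{s'}\preceq z+b\preceq x_{i+1}$, so $z+b_{s'}$ is infected by time $t_{i+1}(z+b_{s'})\le t_i(z)-1$. The vectors $a$ and $b_{s'}$ form a rule, and so $z$ is infected by time $t_i(z)$.
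\end{proof}

Next we construct a walk that drifts in the direction $-v$. Since $F\not\subset\R\beta$, there are a linear form $\psi$ with $\psi(\beta)=0$ and a site $g\in F$ such that $\psi(g)=\max_F|\psi|=1$. For each possible value of $A\cap F$ that admits a sequence as in the statement, fix one such sequence. A \emph{round} is the walk $\0,y_0,\dots,y_J,y_J+4g$ if there is such a sequence, and the walk $\0,4g$ otherwise. Its endpoint $\xi$ is a function of $A\cap F$, and satisfies
\[
\psi(\xi)\ge3\qquad\text{and}\qquad\Ex\big[\<\xi,v\>\big]\le5H+\<\beta,v\>/2<0.
\]

Perform $q$ rounds in succession, translating each so that it starts where the previous one ended. As $\psi(\xi)\ge3$, the translates of $F$ that we inspect are disjoint. The displacements of the rounds are therefore independent copies of the bounded random variable $\xi$. By Hoeffding's inequality, there is $\mu>0$, independent of $q$, such that the final point $x_k$ satisfies $\<x_k,v\>\le-\mu q$ with probability at least $1-e^{-\mu q}$. In that case every $z\preceq x_k$ satisfies $\<z,v\>\le-\mu q$, because $v\in N_s^*$.

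Both $k$ and $\|x_k\|$ are $O(q)$, with implicit constants independent of $q$. So, in the process of Claim~\ref{clm:walk}, the origin is infected by time $O(q)$, and only initial infections within distance $Kq$ of it are needed, for some $K$ independent of $q$. The starting points of the paid steps lie in $[A]$. Hence, with probability at least $1-e^{-\mu q}$,
\[
\0\in\big[A\cup\{z\in\Z^d:\|z\|\le Kq,\ \<z,v\>\le-\mu q\}\big].
\]
Taking $q=\lfloor\ell/K\rfloor$ gives~\eqref{eq:soft}.
\end{proof}

\begin{corollary}\label{cor:single}
If $v\in N_s^*$, and more than $1/p$ sites $x\in\Sigma_s$ satisfy $\<x,v\>\le\gamma R/25$, then $v$ is soft.
\end{corollary}

\begin{proof}
Let $F$ be a finite set of more than $1/p$ such sites. There are two non-parallel short vectors $\beta$ with $\<\beta,v\>\le-\gamma R/2$, and one of them satisfies $F\not\subset\R\beta$. With probability at least $1-1/e$ there is a site $y_0\in A\cap F$, and so Lemma~\ref{lem:advance} applies with $J=1$.
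\end{proof}

\subsection{Three or more dimensions}

We need a hemisphere that only just meets the stable set. To find one, we construct $d$ linearly independent corners that are extremely close to a common hyperplane.

\begin{proof}[Proof of Proposition~\ref{prop:examples} for $d\ge3$]
Set $t=\lfloor R/K\rfloor$, where $K=K(d)$ will be chosen below; all limits are taken as $t\to\infty$. For $1\le i\le d-1$, let $q_i:=t^{d-1}+t^{d-2}+\dots+t^i$, and note that $1,q_1,\dots,q_{d-1}$ is a basis for the polynomials in $t$ of degree less than $d$. Set
\[
\tilde w:=\big(1,\,q_1,\,q_1q_2,\,\dots,\,q_1\cdots q_{d-1}\big)\qquad\text{and}\qquad w:=\tilde w/\|\tilde w\|,
\]
so that $w\to e_d$. For $\theta\in\Z^d$, define
\[
n(\theta):=\theta_de_1+\sum_{i=1}^{d-1}\theta_i\big(q_ie_i-e_{i+1}\big).
\]
The map $\theta\mapsto n(\theta)$ is linear and injective, $\<n(\theta),\tilde w\>=\theta_d$, and $n(\theta)/t^{d-1}\to(\theta_1,\dots,\theta_{d-1},0)$.

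Let $n_1,\dots,n_{2d}$ be the vectors $\pm n(\mathbf 1+e_j)$, for $1\le j\le d$, where $\mathbf 1=(1,\dots,1)$. Their convex hull has $\0$ in its interior, and their limiting directions are distinct because $d\ge3$. Set $u_s:=n_s-\eps w$, where $0<\eps<1/R$ is so small that the convex hull of the $u_s$ also has $\0$ in its interior. Then $\U:=\U(u_1,\dots,u_{2d})$ is subcritical, and a suitable constant $\gamma$ exists.

Fix $s$, and write $n=n_s=n(\theta)$ and $\hat n=n/\|n\|$. Since $\|n\|\ge t^{d-1}$ and $\|\tilde w\|\ge t^{(d-1)^2}$,
\begin{equation}\label{eq:delta}
|\<\hat n,w\>|\le2\delta,\qquad\text{where}\quad\delta:=t^{-d(d-1)}.
\end{equation}

We next find a convenient basis of $\R^d$ inside $N_s$. No $\theta_i$ is zero, so the coordinates of $n$ span the polynomials of degree less than $d$. Thus $n=E\cdot(1,t,\dots,t^{d-1})^{\mathsf T}$ for some non-singular integer matrix $E$ that does not depend on $t$. Let $E'$ be the integer matrix $|\det E|\,(E^{\mathsf T})^{-1}$. Then
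\[
a_0:=E'e_1\quad\text{satisfies}\quad\<a_0,n\>=|\det E|,
\]
and the vectors $E'(te_j-e_{j+1})$, for $1\le j\le d-1$, are orthogonal to $n$. After division by $t$, they converge to the vectors $E'e_j$. These form a basis of the hyperplane $(\theta_1,\dots,\theta_{d-1},0)^\perp$, which contains $e_d$. Since rational combinations of a basis are dense, we can choose fixed integer combinations $a_1,\dots,a_{d-1}$ of the vectors $E'(te_j-e_{j+1})$ such that the limits $\bar a_j:=\lim a_j/t$ have the following properties: they are linearly independent, each has negative last coordinate, and $-e_d$ is a combination of them with strictly positive coefficients.

Choose $K$ so that $\|a_0\|,\dots,\|a_{d-1}\|\le R$, for every $s$. Then $a_0\in N_s$, since $\<a_0,n\>\ge1$, and $a_j\in N_s$ for $j\ge1$, since $\<a_j,n\>=0$ and $\<a_j,w\><0$.

\begin{claim}\label{clm:flat}
If $v\in N_s^*$ and $\<v,w\>\ge0$, then $\<a_0,v\>\le Ct^{-(d-1)}$, and $\<a_j,v\>\le C\delta t$ for each $1\le j\le d-1$.
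\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:flat}]
The projection $w':=w-\<\hat n,w\>\hat n$ of $w$ onto $n^\perp$ converges to $e_d$. So $-w'=\sum_{j\ge1}\lambda_ja_j/t$, where each $\lambda_j$ converges to a positive limit. By~\eqref{eq:delta},
\[
\sum_{j\ge1}\lambda_j\<a_j,v\>/t=-\<w',v\>\le2\delta.
\]
Every term on the left is non-negative, and the second assertion follows. For the first, write $a_0=\<a_0,\hat n\>\hat n+\sum_{j\ge1}\mu_ja_j/t$, and note that $\<a_0,\hat n\>\le Ct^{-(d-1)}$ and $|\mu_j|\le C$.
\end{proof}

Let $v$ be as in the claim. If $c$ is small, then all of the sites
\[
k_0a_0+\dots+k_{d-1}a_{d-1},\qquad\text{with }0\le k_0\le ct^d\text{ and }0\le k_j\le c/\delta\text{ for }j\ge1,
\]
have inner product at most $\gamma R/25$ with $v$. They are distinct elements of $\Sigma_s$, and there are at least $c^dt^{d+d(d-1)^2}=c^dt^{\alpha_d}$ of them. By Corollary~\ref{cor:single}, if $p=CR^{-\alpha_d}$ with $C$ large, then every stable direction $v$ with $\<v,w\>\ge0$ is soft. Lemma~\ref{lem:growth} now gives $p_c(\Z^d,\U)\le p$.
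\end{proof}

\subsection{Two dimensions}

In the plane, single sites would give only the exponent $4$, and we must use needles.

\begin{proof}[Proof of Proposition~\ref{prop:examples} for $d=2$]
Set $t=\lfloor R/20\rfloor$ and $\eps=1/(2R)$, and let $\U:=\U(u_1,u_2,u_3)$, where
\[
u_1:=(-1-\eps,\,t),\qquad u_2:=(1-\eps,\,-t)\qquad\text{and}\qquad u_3:=(2t-1,\,2).
\]
We have $\lambda_1u_1+\lambda_2u_2+u_3=\0$ for the positive numbers $\lambda_1,\lambda_2$ with $\lambda_2-\lambda_1=2/t$ and $\lambda_1+\lambda_2=(2t-1+2/t)/\eps$. Hence $\U$ is subcritical. The three directions converge to $e_2$, $-e_2$ and $e_1$, so we may take $\gamma=1/4$. Define $f(x):=tx_2-x_1$, and observe that a site $a$ with $\|a\|\le R$ lies in $N_1$ if $f(a)>0$, in $N_2$ if $f(a)<0$, and in $N_3$ if both of its coordinates are positive.

Set $p=Ct^{-5}$ with $C$ large. We shall apply Lemma~\ref{lem:growth} with $w$ the unit vector in the direction $(t,1)$. The site $-(t,1)$ lies in both $N_1$ and $N_2$. So if $v\in N_1^*\cup N_2^*$ and $\<v,w\>\ge0$, then $v$ is orthogonal to all multiples of this site, and is soft by Corollary~\ref{cor:single}.

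It remains to show that each $v\in N_3^*$ is soft. The vectors $a_1:=(-1,t)$ and $a_2:=(1,1-t)$ lie in $N_3$, form a basis of $\Z^2$, and have sum $e_2$. It follows that $v_2\ge0$ and $v_1\ge(t-1)v_2$, and hence that
\begin{equation}\label{eq:v}
v_1\ge1/2\qquad\text{and}\qquad0\le\<a_i,v\>\le v_2\le1/(t-1)\quad\text{for }i=1,2.
\end{equation}

For integers $i$ and $j$, let $x(i,j)$ be the unique site at which $f$ takes the value $j$ and whose first coordinate lies in $(-(2i+1)t,-2it]$. Set $y_i:=x(i,i)$, so that $y_0=\0$, and $J:=\lfloor t^2/4\rfloor$.

\begin{claim}\label{clm:needle}
If $t^2\le j\le2t^2$, then $y_0,\dots,y_J\in[\{\0,x(0,j)\}]$, and $y_{i+1}-y_i$ is short for each $i<J$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:needle}]
Set $y_i':=x(i,j-i)$, and let $0\le i<J$. The four vectors
\[
y_i-y_{i+1},\qquad y_i'-y_{i+1},\qquad y_i'-y_{i+1}'\qquad\text{and}\qquad y_i-y_{i+1}'
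\]
have first coordinates in $(t,3t)$, and $f$ takes on them the values $-1$, $j-2i-1$, $1$ and $-(j-2i-1)$ respectively, where $0<j-2i-1\le2t^2$. So all four have norm at most $5t$, and are short. They lie in $N_2$, $N_1$, $N_1$ and $N_2$ respectively, and the first and third also lie in $N_3$, since both of their coordinates are positive. Thus the first two form a rule, as do the last two. Hence $y_i$ and $y_i'$ together infect $y_{i+1}$ and $y'_{i+1}$, and the claim follows by induction.
\end{proof}

We apply Lemma~\ref{lem:advance} with $\beta:=y_J$ and
\[
F:=\big\{k_1a_1+k_2a_2:k_1,k_2\in\Z,\ 0\le k_1,k_2\le t^4/200\big\}.
\]
The first coordinate of $\beta$ is at most $-2Jt$ and the second is negative. So, by~\eqref{eq:v},
\[
\<\beta,v\>\le-Jt\le-\frac{t^3}5<-\frac{10\,t^4}{100(t-1)}\le-10\max_{x\in F}\<x,v\>.
\]
By Claim~\ref{clm:needle}, it suffices to show that, with probability at least $1/2$, the set $A$ contains a pair $\{y,y+x(0,j)\}\subset F$ with $t^2\le j\le2t^2$. The coordinates of $x(0,j)$ in the basis $a_1,a_2$ are $O(t^2)$, so $F$ contains at least $ct^{10}$ such pairs. Each meets at most $4(t^2+1)$ others. The number $Z$ of them contained in $A$ therefore satisfies
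\[
\Ex[Z]\ge ct^{10}p^2\ge4\qquad\text{and}\qquad\operatorname{Var}(Z)\le\big(1+4(t^2+1)p\big)\,\Ex[Z]\le2\,\Ex[Z],
\]
and Chebyshev's inequality gives $\P_p(Z=0)\le1/2$. So $v$ is soft, and $p_c(\Z^2,\U)\le Ct^{-5}$ by Lemma~\ref{lem:growth}.
\end{proof}

\section{The symmetric update families}\label{sec:symm}

Say that $\U$ is \emph{symmetric} if $-X\in\U$ whenever $X\in\U$. For such a family a single stable chamber and its negative already provide a frame, and the smallest critical probability is much larger.

\begin{theorem}\label{thm:symm}
For each $d\ge2$ there exist $c,C>0$ such that, for every $R\ge1$,
\[
cR^{-d^2}\le\min_\U\,p_c(\Z^d,\U)\le CR^{-d^2},
\]
where the minimum is over all symmetric subcritical $d$-dimensional update families of range at most~$R$.
\end{theorem}

\begin{proof}
For the lower bound, let $\Gamma$ be a stable chamber, so that $-\Gamma$ is also stable, and let $n_1,\dots,n_d$ be linearly independent corners of $\Gamma$. For $s\in\{\pm1,\dots,\pm d\}$ and $1\le i\le d$, set
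\[
h_s:=1,\qquad\|x\|_s:=\frac1{dR^d}\sum_{j=1}^d|\<x,n_j\>|\qquad\text{and}\qquad L_{\pm i}(x):=\pm\frac{\<x,n_i+n_1+\dots+n_d\>}{2dR^d}.
\]
We check that this is a frame. Condition~(a) holds because $\pm N_\Gamma\subset K_{\pm i}$, and~(b) because $\|n_j\|\le R^{d-1}$. If $|L_i(x)|\le1$ for all $i$, then summing over $i$ gives $|\<x,n_1+\dots+n_d\>|\le2dR^d$. Hence $|\<x,n_i\>|\le4dR^d$ for each $i$, which gives~(c). A site $x$ is determined by the integers $\<x,n_j\>$, so $V=W\le(3dR^d)^d$. Theorem~\ref{thm:criterion} now gives $\P_p(\0\in[A])<1/2$ for $p=cR^{-d^2}$.

For the upper bound we may assume that $R$ is large. Set $t=\lfloor R/(2d)\rfloor$, and define
\[
a_j:=te_j-e_{j+1}\quad\text{for }1\le j\le d-1,\qquad\text{and}\qquad a_d:=e_1-(a_1+\dots+a_{d-1}).
\]
These vectors are linearly independent and have norm at most $R$. Choose $u$ with $\<a_j,u\>>0$ for every $j$. The family $\U(u,-u)$ is symmetric and subcritical, and we may take $\gamma=2/5$.

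Let $v\in N_1^*$. The numbers $\<a_j,v\>$ are non-negative and have sum $v_1$, so each is at most $v_1$. In particular $v_{j+1}\ge tv_j-v_1$ for $j<d$. By induction $v_{j+1}\ge(t-1)v_j$, and hence $v_1\le(t-1)^{-(d-1)}$. If $c$ is small, then the sites $\sum_jk_ja_j$ with $0\le k_j\le ct^d$ therefore have inner product at most $\gamma R/25$ with $v$, and there are at least $c^dt^{d^2}$ of them. By Corollary~\ref{cor:single}, the direction $v$ is soft when $p=CR^{-d^2}$. The same holds for $v\in N_2^*$, by symmetry, and Lemma~\ref{lem:growth} completes the proof.
\end{proof}

\end{document}
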